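\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{question}{Question}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1:}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Sharp homogenization rates with one degree of freedom]{Sharp homogenization rates for nondivergence-form equations with one degree of freedom}
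\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal $L^\infty$ convergence rate in the homogenization of nondivergence-form elliptic equations in $\R^n$ with diffusion matrix $C+aM$, where $C,M$ are constant and the scalar function $a$ is merely measurable. If $a$ is a stationary random field with a finite range of dependence, the rate is $\eps^{n/2}$ for $n=2,3$, $\eps^2|\log\eps|$ for $n=4$, and $\eps^2|\log\eps|^{2/n}$ for $n\geq5$. If $a$ is periodic, it is $\eps^2$ in every dimension, without a Cordes condition. Both results rest on an exact symmetry of the averaged resolvent. We also show that the periodic result fails for every convex set of matrices not contained in a line. This answers two questions of Guo, Sprekeler and Tran.
\end{abstract}

\maketitle

\section{Introduction}

We study the Dirichlet problem
\begin{align}\label{ueps}
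-A\left(\frac{\cdot}{\eps}\right):D^2u^\eps=f\quad\text{in }\Omega,\qquad u^\eps=g\quad\text{on }\partial\Omega,
\end{align}
for small $\eps>0$. Here $\Omega\subset\R^n$, $n\geq2$, is a bounded smooth domain, and $f\in W^{3,m}(\Omega)$, $g\in W^{5,m}(\Omega)$ for some $m>n$. Writing $\calS^n_+$ for the symmetric positive definite matrices, we assume that
\begin{align}\label{line}
A=C+aM,\qquad M\neq0,\quad C\pm M\in\calS^n_+,\quad a:\R^n\to[-1,1]\text{ measurable}.
\end{align}
Every bounded, uniformly elliptic map with values on a line has this form.

We show that if $a$ is random, stationary, and has a finite range of dependence, then $u^\eps$ converges uniformly to the solution $u\in C^4(\bar\Omega)$ of a constant-coefficient problem
\begin{align}\label{uhom}
-\bar A:D^2u=f\quad\text{in }\Omega,\qquad u=g\quad\text{on }\partial\Omega
\end{align}
at the rate
\begin{align*}
\calE_n(\eps):=\begin{cases}\eps^{n/2}&\text{if }n=2,3,\\ \eps^2|\log\eps|&\text{if }n=4,\\ \eps^2|\log\eps|^{2/n}&\text{if }n\geq5,\end{cases}
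\end{align*}
and that this rate, including the logarithms, is optimal (Theorems \ref{T:random} and \ref{T:lower}).

Let us first recall the periodic theory. Let $Y:=[0,1]^n$, and consider a general map $A\in C^{0,\alpha}(\T^n;\calS^n_+)$. Its invariant measure $r$ is the periodic solution of $D^2:(rA)=0$ with $\int_Yr=1$, and $\bar A=\int_YrA$. For $\xi\in\R^n$, let $v_\xi$ be the periodic mean-zero solution of $-A:D^2v_\xi=(A-\bar A)\xi\cdot\xi$. The cubic form
\begin{align*}
\calC_A(\xi):=\int_YrA\xi\cdot\nabla v_\xi
\end{align*}
is the symmetric part of the third-order homogenized tensor. The map $A$ is called \emph{type-$\eps^2$} if $\calC_A\equiv0$ and \emph{type-$\eps$} otherwise, after the corresponding optimal rate of convergence; see \cite{GTY,ST,GST}. Guo, Sprekeler and Tran \cite[Theorem 1.1]{GST} proved that the third-order tensor vanishes, so that $A$ is type-$\eps^2$, when $A$ has the form \eqref{line} with $a$ periodic and H\"older continuous. Sprekeler \cite{Spr} extended this to measurable coefficients satisfying the Cordes condition, and obtained the $L^\infty$ rate $\eps^2$ on convex domains for $n\leq3$. Question 5.4 of \cite{GST} asks whether the theorem has a counterpart in stochastic homogenization.

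For random coefficients with a finite range of dependence, Armstrong and Smart \cite{AS} proved an algebraic rate with a small exponent; see also \cite{AFL}. To our knowledge, all results with optimal exponents use an additional product structure through the Efron--Stein inequality. This applies to the corrector estimates of Armstrong and Lin \cite{AL}, and to the rates of Guo and Tran \cite{GT} for i.i.d.\ lattice environments, which are $\eps$ for $n\geq3$ and $\eps|\log\eps|^{2+\delta}$ for $n=2$. The closest earlier work is \cite{GST25}, which improves the lattice rates to $\eps^{3/2}$ for $n=3$ and $\eps^2|\log\eps|$ for $n\geq4$. There the third-order tensor vanishes because an i.i.d.\ law is invariant under $y\mapsto-y$. These lattice results allow general diagonal matrices, so they are not special cases of ours.

Under a finite range of dependence alone, neither the reflection symmetry nor the Efron--Stein inequality is available. We replace the first by a symmetry hidden in \eqref{line}, and the second by a renormalization argument for the diffusion semigroup.

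\subsection{Main results}

Let $a$ in \eqref{line} be a jointly measurable random field. For open $U\subset\R^n$, let $\calF(U)$ be the $\sigma$-algebra generated by the variables $\int aF$ with $F\in C_c^\infty(U)$. We use two assumptions.
\begin{itemize}
\item[(A1)] The law of $a$ is invariant under translations by $\Z^n$.
\item[(A2)] For some $\rho\geq1$, $\calF(U)$ and $\calF(V)$ are independent if $\mathrm{dist}(U,V)\geq\rho$.
\end{itemize}
Problem \eqref{ueps} has a unique solution in $H^2_{\rm loc}(\Omega)\cap C(\bar\Omega)$; see Lemma \ref{L:wp}.

\begin{theorem}[Convergence rates for random coefficients]\label{T:random}
Assume \eqref{line}, {\rm(A1)} and {\rm(A2)}. There is a unique deterministic $\bar a\in[-1,1]$ such that, with $\bar A=C+\bar aM$, the solutions of \eqref{ueps} and \eqref{uhom} satisfy
\begin{align*}
\E\left[\|u^\eps-u\|_{L^\infty(\Omega)}^p\right]^{1/p}\leq Kp\,\calE_n(\eps)\,\|u\|_{C^4(\bar\Omega)}
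\end{align*}
for all data $f,g$, all $\eps\in(0,\frac12]$ and all $p\geq1$. The constant $K$ depends only on $n,C,M,\Omega,\rho$.
\end{theorem}

By a \emph{checkerboard} we mean a field $a$ that takes i.i.d.\ values in $\{-1,1\}$ on the cubes $z+[0,1)^n$, $z\in\Z^n$.

\begin{theorem}[Optimality]\label{T:lower}
Let $C,M$ be as in \eqref{line}; if $n=4$, let $C=2I$ and $M=I$. There exist a checkerboard $a$, polynomials $f,g$, and $c>0$ such that, for all small $\eps$,
\begin{align*}
\P\left(\|u^\eps-u\|_{L^\infty(\Omega)}\geq c\,\calE_n(\eps)\right)\geq c.
\end{align*}
\end{theorem}

Thus the rate $\eps^2$ is lost for random coefficients in every dimension. For periodic coefficients it holds with no regularity assumption.

\begin{theorem}[Rate $\eps^2$ for measurable periodic coefficients]\label{T:periodic}
Assume \eqref{line} with $a$ deterministic and $\Z^n$-periodic. There is a unique $\bar a\in[-1,1]$ such that, with $\bar A=C+\bar aM$, for all data $f,g$ and all $\eps\in(0,\frac12]$,
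\begin{align*}
\|u^\eps-u\|_{L^\infty(\Omega)}\leq K\eps^2\|u\|_{C^4(\bar\Omega)},\qquad K=K(n,C,M,\Omega).
\end{align*}
\end{theorem}

The cancellation behind these estimates is exact and needs only stationarity. We call $a$ \emph{regular} if it is smooth and each derivative has a deterministic bound. In that case $X$ denotes the diffusion generated by $A:D^2$.

\begin{theorem}[Symmetry of the averaged resolvent]\label{T:sym}
Assume \eqref{line} and {\rm(A1)}. For every $\mu>0$, the operator
\begin{align*}
\bar G_\mu:=\int_Y\E\left[(\mu-A(\cdot+y):D^2)^{-1}\right]dy
\end{align*}
is self-adjoint on $L^2(\R^n)$. If $a$ is regular and $X_0$ is uniform on $Y$ and independent of $a$, then the law $\nu_t$ of $X_t-X_0$, averaged over $a$, is even for every $t>0$.
\end{theorem}

In particular, all odd moments of $\nu_t$ vanish at all times. The vanishing of the tensor in \cite{GST} corresponds to the third moment in the limit $t\to\infty$; see Remark \ref{R:tensor}. Theorems \ref{T:random}, \ref{T:lower} and \ref{T:sym} together answer \cite[Question 5.4]{GST}.

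Our last result shows that the line in \eqref{line} cannot be enlarged.

\begin{theorem}[Lines are maximal]\label{T:lines}
Let $\alpha\in(0,1)$, and let $\mathcal K\subset\calS^n_+$ be a convex set not contained in a line. Then the type-$\eps$ maps are open and dense in $C^{0,\alpha}(\T^n;\mathcal K)$.
\end{theorem}

Taking for $\mathcal K$ the matrices of trace one answers \cite[Question 5.1]{GST} affirmatively. Periodic fields satisfy (A1) and (A2), so Theorem \ref{T:random} also fails for every such $\mathcal K$ when $n\geq3$.

Several ideas below come from earlier work. The integration by parts behind Theorem \ref{T:sym} is the one used in \cite{GST} to compute the invariant measure, and Lemma \ref{L:L2} is a variant of Cordes' perturbation argument. Our renormalization is modeled on the divergence-form theory of Gloria and Otto \cite{GO}, who also work with the semigroup, and of Armstrong, Kuusi and Mourrat \cite{AKM}. The scalar example used for $n=4$ appears in the introduction of \cite{AL}, and a type-$\eps$ laminate appears in \cite[Section 3.3]{GST}.

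\subsection{Structure of the paper}

Section \ref{S:proofs} contains the proofs of Theorems \ref{T:sym}, \ref{T:periodic} and \ref{T:random}, in that order. Section \ref{S:examples} gives the examples that prove Theorems \ref{T:lower} and \ref{T:lines}. Section \ref{S:conc} lists some remaining questions.

\section{Proofs of the main results}\label{S:proofs}

We write $L:=A:D^2$, $M(D):=M:D^2$ and $C(D):=C:D^2$. The constants $c,K>0$, and those implied by $\lesssim$, may depend on $n,C,M,\Omega,\rho$ and on fixed auxiliary exponents. They never depend on the smoothness of $a$. The norm of $L^p(\P)$ is denoted by $\|\cdot\|_p$. We fix a quadratic form $Q$ with $M(D)Q=1$.

\subsection{Preliminaries}

\begin{lemma}\label{L:L2}
For $\mu>0$, the operator $\mu-L:H^2(\R^n)\to L^2(\R^n)$ has an inverse $G_\mu$, whose norm is bounded independently of $a$.
\end{lemma}

\begin{proof}
Since $C\pm M\in\calS^n_+$, there is $\theta<1$ with $|M\xi\cdot\xi|\leq\theta\,C\xi\cdot\xi$ for all $\xi$. By Plancherel's theorem, $\mathcal T:=aM(D)(\mu-C(D))^{-1}$ has norm at most $\theta$ on $L^2$. Now $\mu-L=(I-\mathcal T)(\mu-C(D))$, and $I-\mathcal T$ is inverted by its Neumann series.
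\end{proof}

For regular $a$, let $\mathbf P_x,\mathbf E_x$ refer to the diffusion started at $x$, and let $P_tF(x):=\mathbf E_xF(X_t)$. As $X$ is a martingale with bounded diffusion matrix,
\begin{align}\label{exit}
\mathbf P_x\Big(\sup_{s\leq t}|X_s-x|\geq R\Big)\lesssim e^{-cR^2/t}.
\end{align}
The Krylov--Safonov estimates \cite{KS} give $\beta>0$ such that, for bounded $F$,
\begin{align}
|P_sF(x)-P_{s'}F(y)|&\lesssim\Big(\frac{|x-y|^2+|s-s'|}{t}\Big)^{\beta/2}\|F\|_\infty&&\text{if }s,s'\geq t,\label{holder}\\
P_1F(x)&\lesssim P_sF(y)&&\text{if }F\geq0,\ 2\leq s\leq3,\ |x-y|\leq\sqrt n.\label{harnack}
\end{align}
For $F\in C_c^\infty$, the function $\int_0^\infty e^{-\mu t}P_tF\,dt$ solves $(\mu-L)v=F$ and decays exponentially by \eqref{exit}. Hence it lies in $H^2$ and equals $G_\mu F$. In particular, $G_\mu$ preserves positivity.

\begin{lemma}\label{L:kernel}
There is $\eta>0$ such that, for regular $a$, Borel $F$ and $t>0$,
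\begin{align*}
\mathbf E_x\left[\Big(1+\frac{|X_t-x|}{\sqrt t}\Big)^2|F(X_t)|\right]\lesssim[F]_t(x):=\left(t^{-n/2}\int e^{-\eta|y-x|/\sqrt t}|F(y)|^2\,dy\right)^{1/2}.
\end{align*}
\end{lemma}

\begin{proof}
By scaling and translation we may take $t=1$ and $x=0$. Let $0\leq F\in C_c^\infty$, $v:=G_1F$ and $\zeta(y):=\exp(-\eta\sqrt{1+|y|^2})$. Since
$(1-L)(\zeta v)=\zeta F-2A\nabla\zeta\cdot\nabla v-vL\zeta$,
Lemma \ref{L:L2} gives $\|\zeta v\|_{H^2}\lesssim\|\zeta F\|_{L^2}+\eta\|\zeta v\|_{H^1}$. We fix $\eta$ so small that the last term can be absorbed. Then \eqref{harnack} yields
\begin{align*}
P_1F(0)\lesssim\int_{B_1}v\lesssim\|\zeta F\|_{L^2}.
\end{align*}
By duality this is a weighted $L^2$ bound on the density of $X_1$, so it holds for all Borel $F\geq0$. Apply it to $(1+|y|)^2|F(y)|$.
\end{proof}

We shall use the following elementary properties of the weighted average:
\begin{align}\label{bracket}
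\begin{gathered}
\sup_{B_{\sqrt t}(x)}[F]_t\lesssim[F]_t(x),\qquad [F]_s\lesssim[F]_t\ \text{ if }\tfrac t2\leq s\leq t,\qquad [[F]_s]_t\lesssim[F]_t\ \text{ if }s\leq\tfrac t4,\\
\big\|[F]_t(x)\big\|_p\lesssim\sup_y\|F(y)\|_p\quad\text{for random }F\text{ and }p\geq2.
\end{gathered}
\end{align}
The first three follow by comparing the exponential weights, and the last is Minkowski's inequality.

\begin{lemma}\label{L:wp}
Problem \eqref{ueps} has a unique solution $u^\eps\in H^2_{\rm loc}(\Omega)\cap C(\bar\Omega)$. If $a_i$ are regular, $|a_i|\leq1$, $a_i\to a$ a.e., and $f_i\to f$ uniformly, then the corresponding solutions $u_i^\eps$ converge uniformly to $u^\eps$.
\end{lemma}

\begin{proof}
We may take $\eps=1$. Such $a_i$ exist by mollification; let $L_i,G^i_\mu,u_i$ correspond to $a_i$. The $u_i$ are bounded and equicontinuous on $\bar\Omega$ by \cite[Chapter 9]{GiT}. For a cutoff function $\zeta\in C_c^\infty(\Omega)$, integration by parts gives $\|\zeta\nabla u_i\|_{L^2}^2\leq K'(\|\zeta^2D^2u_i\|_{L^2}+1)$ with $K'$ independent of $i$. Applying Lemma \ref{L:L2} to $\zeta^2u_i$ therefore bounds $u_i$ in $H^2_{\rm loc}$. Every subsequential limit solves \eqref{ueps}, so it remains to prove uniqueness.

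Let $v$ be the difference of two solutions, let $\delta>0$, and extend $z:=(v-\delta)_+^3$ by zero. The Gagliardo--Nirenberg inequality gives $\nabla v\in L^4_{\rm loc}(\Omega)$. Hence $z\in H^2(\R^n)\cap C_c(\R^n)$ and $Lz=6(v-\delta)_+A\nabla v\cdot\nabla v\geq0$. Therefore
\begin{align*}
z=G^i_\mu(\mu z-L_iz)\leq\mu G^i_\mu z+G^i_\mu\big((L-L_i)z\big).
\end{align*}
The last term tends to zero in $L^2$ as $i\to\infty$. By Lemma \ref{L:kernel},
\begin{align*}
\mu G^i_\mu z\lesssim\int_0^\infty\mu e^{-\mu t}\min\{\|z\|_\infty,t^{-n/4}\|z\|_{L^2}\}\,dt,
\end{align*}
which tends to zero as $\mu\to0$, uniformly in $i$. So $z=0$ for every $\delta$, that is, $v\leq0$. Likewise $v\geq0$.
\end{proof}

\subsection{Proof of Theorem \ref{T:sym}}

\begin{proof}[Proof of Theorem \ref{T:sym}]
For $v,w\in H^2(\R^n)$, the expression
\begin{align*}
\int M(D)v\,(\mu-L)w=\mu\int w\,M(D)v-\int M(D)v\,C(D)w-\int a\,M(D)v\,M(D)w
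\end{align*}
is symmetric in $v$ and $w$. Taking $v=G_\mu F$ and $w=G_\mu H$ with $F,H\in C_c^\infty$, we obtain
\begin{align*}
\int G_\mu F\;M(D)H=\int G_\mu H\;M(D)F.
\end{align*}
The same identity then holds for $\bar G_\mu$. By (A1), $\bar G_\mu$ commutes with all translations, so it is a Fourier multiplier with a bounded symbol $\varrho_\mu$. The identity says that
\begin{align*}
(M\xi\cdot\xi)\big(\varrho_\mu(\xi)-\varrho_\mu(-\xi)\big)=0\quad\text{for a.e. }\xi.
\end{align*}
Since $M\neq0$, the symbol is even. As $\bar G_\mu$ maps real functions to real functions, the symbol is also real, and $\bar G_\mu$ is self-adjoint.

If $a$ is regular, then $\varrho_\mu(\xi)=\int_0^\infty e^{-\mu t}\int e^{i\xi\cdot z}\,d\nu_t(z)\,dt$. Uniqueness of the Laplace transform and continuity in $t$ show that each $\nu_t$ is even.
\end{proof}

For regular $a$ and a constant $\bar a\in[-1,1]$, we put $b:=a-\bar a$ and
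\begin{align*}
\phi_t(x):=\mathbf E_x[b(X_t)],\qquad\psi_t(x):=\mathbf E_x[b(X_t)(X_t-x)],\qquad\omega_t:=|\phi_t|+t^{-1/2}|\psi_t|.
\end{align*}
Then $\omega_t\lesssim1$, and
\begin{align}\label{affine}
P_t(bh)=h\phi_t+\nabla h\cdot\psi_t\qquad\text{for affine }h.
\end{align}
For a $\Z^n$-stationary field $Z$, let $\av Z:=\int_Y\E Z$. By It\^o's formula and $\mathbf E_xX_t=x$,
\begin{align*}
\frac{d}{dt}\mathbf E_x\big[(\xi\cdot(X_t-x))^3\big]=6(M\xi\cdot\xi)\,\xi\cdot\psi_t(x).
\end{align*}
Under (A1), the average of the left side vanishes for all $\xi$ by Theorem \ref{T:sym}. Hence
\begin{align}\label{meanzero}
\av{\psi_t}=0\qquad\text{for all }t>0.
\end{align}

\subsection{Proof of Theorem \ref{T:periodic}}

We first bound the homogenization error in terms of $\phi_t$ and $\psi_t$. This part is deterministic and is used again for Theorem \ref{T:random}.

Let $0<t\leq s/2$. Apply $P_{s-t}$ to \eqref{affine} with $h=1$ and with $h(y)=s^{-1/2}(y_j-x_j)$. Lemma \ref{L:kernel} and \eqref{bracket} give
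\begin{align}\label{smoothing}
\sup_{B_{\sqrt s}(x)}\omega_s\lesssim[\omega_t]_s(x).
\end{align}
Let $D_s:=\{s,s/2,s/4,\dots\}\cap[1,\infty)$, and define
\begin{align*}
W_T:=\int_0^T\phi_s\,ds,\qquad S_s:=1+\sum_{t\in D_{s/2}}t\,[\omega_t]_s\quad(s\geq2).
\end{align*}
By \eqref{smoothing}, we have $s\,\omega_s\lesssim S_s$.

\begin{lemma}\label{L:error}
Let $a$ be regular, $\bar a\in[-1,1]$ and $\bar A=C+\bar aM$. Let $u\in C^4(\bar\Omega)$, and let $u^\eps$ solve \eqref{ueps} with $f=-\bar A:D^2u$ and $g=u$. With $T:=\eps^{-2}\geq4$ and $\Omega_\eps:=\eps^{-1}\Omega$,
\begin{align}\label{error}
\|u^\eps-u\|_{L^\infty(\Omega)}\lesssim\eps^2\|u\|_{C^4(\bar\Omega)}\Big(\sup_{\Omega_\eps}|W_T|+\sup_{\Omega_\eps}S_T+\eps\int_2^Ts^{-1/2}\sup_{\Omega_\eps}S_s\,ds\Big).
\end{align}
\end{lemma}

\begin{proof}
Normalize $\|u\|_{C^4(\bar\Omega)}=1$ and extend $u$ to $\R^n$ with comparable norm. Put $h(y):=(M(D)u)(\eps y)$, so that $|D^jh|\lesssim\eps^j$ for $j\leq2$.

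\step{Step 1} We estimate $\calR_t:=P_t(bh)-h\phi_t-\nabla h\cdot\psi_t$. Taylor's formula gives $|\calR_t|\lesssim\eps^2$ for $t\leq2$. Let $h^x$ be the affine Taylor polynomial of $h$ at $x$. By \eqref{affine} and Lemma \ref{L:kernel},
\begin{align*}
|\calR_{2t}-P_t\calR_t|(x)=\big|P_t\big((h-h^x)\phi_t+\nabla(h-h^x)\cdot\psi_t\big)(x)\big|\lesssim\eps^2t\,[\omega_t]_t(x).
\end{align*}
For $s\geq2$ and $t_0:=\min D_s\in[1,2)$, we have
\begin{align*}
\calR_s=P_{s-t_0}\calR_{t_0}+\sum_{t\in D_{s/2}}P_{s-2t}(\calR_{2t}-P_t\calR_t).
\end{align*}
Lemma \ref{L:kernel} and \eqref{bracket} give $P_{s-2t}[\omega_t]_t\lesssim[\omega_t]_s$ for $t\in D_{s/2}$. Thus $|\calR_s|\lesssim\eps^2S_s$. Since $s\,\omega_s\lesssim S_s$, it follows that
\begin{align}\label{expansion}
|P_s(bh)-h\phi_s|\lesssim\eps s^{-1/2}S_s\quad\text{for }2\leq s\leq T,\qquad|P_T(bh)|\lesssim\eps^2S_T.
\end{align}

\step{Step 2} The function $V:=\int_0^TP_s(bh)\,ds$ solves $-LV=bh-P_T(bh)$. Also $-A(\frac\cdot\eps):D^2(u^\eps-u)=(bh)(\frac\cdot\eps)$ in $\Omega$. The maximum principle for $u^\eps-u-\eps^2V(\frac\cdot\eps)$ gives
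\begin{align*}
\|u^\eps-u\|_{L^\infty(\Omega)}\lesssim\eps^2\sup_{\Omega_\eps}|V|+\sup_{\Omega_\eps}|P_T(bh)|.
\end{align*}
Inserting \eqref{expansion} proves \eqref{error}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:periodic}]
\textbf{Step 1:} Suppose that $a$ is regular, and let $\bar a:=\int_Yra$. For periodic $F$, apply \eqref{harnack} to $F-\inf F$ and $\sup F-F$ and add the results. This gives $\osc P_2F\leq(1-c)\osc F$, hence $\osc P_tF\lesssim e^{-ct}\osc F$. Since $\int_Yr\phi_t=0$, we get $|\phi_t|\lesssim e^{-ct}$. Next,
\begin{align*}
\psi_{2t}(x)=P_t\psi_t(x)+\mathbf E_x[\phi_t(X_t)(X_t-x)],
\end{align*}
so $\osc\psi_{2t}\lesssim\sqrt t\,e^{-ct}$. With \eqref{meanzero}, this yields $\omega_t\lesssim e^{-ct}$. Thus $|W_T|+S_s\lesssim1$, and Lemma \ref{L:error} gives the estimate.

\step{Step 2} For measurable $a$, let $a_i$ be its convolution with a standard mollifier supported in $B_{1/(2i)}$. Along a subsequence, the constants $\bar a_i$ converge to some $\bar a$. Let $u$ solve \eqref{uhom} with $\bar A=C+\bar aM$. We apply Step 1 to $a_i$ with the data $f_i:=-(C+\bar a_iM):D^2u$ and $g=u$, and pass to the limit by Lemma \ref{L:wp}. Finally, $\bar a$ is unique, because for $f=-(C+\bar aM):D^2Q$ and $g=Q$ any other value would give a limit different from $Q$.
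\end{proof}

\begin{remark}\label{R:tensor}
In Step 1, $w:=\int_0^\infty\phi_t\,dt$ solves $-Lw=a-\bar a$, so $\nabla v_\xi=(M\xi\cdot\xi)\nabla w$. Moreover $(\partial_t-L)\psi_t=2A\nabla\phi_t$. Integrating against $r$ gives $2\int_YrA\nabla w=\lim_{t\to\infty}\int_Yr\psi_t=0$. This is the conclusion of \cite[Theorem 1.1]{GST}.
\end{remark}

\subsection{Proof of Theorem \ref{T:random}}

Until the last step, we assume that $a$ is regular and satisfies (A1) and (A2). We use the theorem of Armstrong and Smart \cite{AS} in the following special case of \cite[Proposition 2.3]{AL}.

\begin{quote}
There is a deterministic matrix $\bar A$ with the following property. For each $\lambda\in(0,n)$ there are $\alpha_0\in(0,1)$ and $K$, depending only on $\lambda,n,\rho$ and the ellipticity constants, such that for $R\geq1$ and $N\in\R^{n\times n}_{\rm sym}$, the solution of $-L\chi=(A-\bar A):N$ in $B_R$, $\chi=0$ on $\partial B_R$, satisfies
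\begin{align}\label{AS}
\P\left(\|\chi\|_{L^\infty(B_R)}>K|N|R^{2-\alpha_0}\right)\leq Ke^{-R^\lambda}.
\end{align}
\end{quote}

If the source $(A-\bar A):N$ had a fixed sign and stayed away from zero, comparison with a paraboloid would contradict \eqref{AS}. Taking $N$ with $M:N=0$ shows that $\bar A=C+\bar aM$ for some $\bar a$. Taking $N=D^2Q$ then shows that $|\bar a|\leq1$. From now on $b=a-\bar a$ with this $\bar a$. Let $\bar P_t$ be the semigroup of $\bar A:D^2$, let $\Gamma_t$ be its Gaussian kernel, and put $\tilde\Gamma_t(z):=z\Gamma_t(z)$. We read $\Gamma_0$ as the Dirac mass and $\tilde\Gamma_0$ as zero.

\begin{lemma}\label{L:start}
For each $\lambda\in(0,n)$ there is $\alpha>0$ with the following property. For $t\geq1$ and $x\in\R^n$ there is an event $E$ with $\P(E^c)\lesssim e^{-t^{\lambda/2}}$ on which, for all bounded $F$,
\begin{align*}
|\phi_t(x)|\lesssim t^{-\alpha},\qquad|(P_t-\bar P_t)P_{t/2}F(x)|\lesssim t^{-\alpha}\|F\|_\infty.
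\end{align*}
\end{lemma}

\begin{proof}
We may assume that $x\in Y$ and that $t$ is large. Put $R:=t^{1/2+\alpha_0/8}$, and let $\chi$ solve $-L\chi=b$ in $B_R$ with zero boundary values. By \eqref{AS}, the event $E:=\{\|\chi\|_\infty\leq Kt^{1-\alpha_0/4}\}$ has the required probability if $K$ is large. We apply It\^o's formula to $\chi$ up to the exit time from $B_R$, and use \eqref{exit} for the paths that leave before time $t$. On $E$, this gives
\begin{align}\label{block}
\Big|\mathbf E_x\Big[H(X_{t_1})\int_{t_1}^{t_2}b(X_s)\,ds\Big]\Big|\lesssim t^{1-\alpha_0/4}\|H\|_\infty
\end{align}
for all $0\leq t_1\leq t_2\leq t$ and bounded $H$.

Let $m:=\lceil t^{\alpha_0/6}\rceil$ and $\kappa:=t^{-\alpha_0/96}$. Taking $H=1$ and $[t_1,t_2]=[t-t/m,t]$, and using \eqref{holder}, we find $|\phi_t(x)|\lesssim m^{-\beta/2}+mt^{-\alpha_0/4}$.

Now let $\|F\|_\infty\leq1$, and let $\tilde F$ be a mollification of $P_{t/2}F$ at scale $\kappa\sqrt t$. Then $|\tilde F-P_{t/2}F|\lesssim\kappa^\beta$ by \eqref{holder}, and $|D^j\tilde F|\lesssim(\kappa\sqrt t)^{-j}$ for $j\leq4$. With $H_s:=M(D)\bar P_{t-s}\tilde F$, It\^o's formula gives
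\begin{align*}
(P_t-\bar P_t)\tilde F(x)=\mathbf E_x\int_0^tb(X_s)H_s(X_s)\,ds.
\end{align*}
Divide $[0,t]$ into $m$ equal intervals, and on each one replace $H_s(X_s)$ by its value at the left endpoint. Since $|\nabla H_s|\lesssim\kappa^{-3}t^{-3/2}$ and $|\partial_sH_s|\lesssim\kappa^{-4}t^{-2}$, the total error is $O(\kappa^{-4}m^{-1/2})$. Applying \eqref{block} on each interval, with $|H_s|\lesssim\kappa^{-2}t^{-1}$, we obtain
\begin{align*}
|(P_t-\bar P_t)P_{t/2}F(x)|\lesssim\kappa^\beta+\kappa^{-4}m^{-1/2}+\kappa^{-2}mt^{-\alpha_0/4}.
\end{align*}
All the bounds obtained are negative powers of $t$.
\end{proof}

For a random field $Z$ and $\gamma\in\{1,2\}$, let
\begin{align*}
N_\gamma(Z):=\sup_x\sup_{p\geq2}p^{-1/\gamma}\|Z(x)\|_p.
\end{align*}
These are the subexponential and subgaussian norms. We have $N_1(Z)\leq N_2(Z)$ and $N_1(Z^2)\lesssim N_2(Z)^2$.

We call $Z$ \emph{$t$-local} if $|Z|\lesssim1$ and, for every $R>0$, there is a field $Z^R$ such that $Z^R(x)$ is $\calF(B_R(x))$-measurable and $|Z-Z^R|\lesssim e^{-cR^2/t}$ everywhere. Killing the diffusion when it leaves $B_R(x)$ and using \eqref{exit} shows that $\phi_t$ and $t^{-1/2}\psi_t$ are $t$-local. Hence so is $\omega_t^2$. We write $\ell_t:=\sqrt t\,(1+\log t)$.

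\begin{lemma}\label{L:clt}
Let $t\geq1$, let $Z$ be $t$-local, and let $k\in L^1\cap L^\infty$ be deterministic. Then $I:=\int k\,(Z-\E Z)$ satisfies, for $p\geq2$,
\begin{align*}
\|I\|_p&\lesssim\big(N_2(Z)+t^{-n}\big)\sqrt p\,\ell_t^{n/2}\|k\|_{L^2},\\
\|I\|_p&\lesssim\big(N_1(Z)+t^{-n}\big)\big(\sqrt p\,\ell_t^{n/2}\|k\|_{L^2}+p\,\ell_t^n\|k\|_{L^\infty}\big).
\end{align*}
\end{lemma}

\begin{proof}
Suppose first that $Z(x)$ is $\calF(B_R(x))$-measurable for all $x$, where $R\geq1$. Tile $\R^n$ by cubes $\square$ of side $2R+\rho$, and split them into $2^n$ classes by parity. Within each class, the centered variables $\int_\square k(Z-\E Z)$ are independent by (A2). Their $N_\gamma$-norms are at most $2N_\gamma(Z)\int_\square|k|$. Also $\sum_\square(\int_\square|k|)^2\lesssim R^n\|k\|_{L^2}^2$ and $\int_\square|k|\lesssim R^n\|k\|_{L^\infty}$. The inequalities of Hoeffding and Bernstein \cite[Theorems 2.6.2 and 2.8.1]{Ver} give the two bounds, with $R$ in place of $\ell_t$ and without the terms $t^{-n}$.

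In general, let $R_j:=2^j\ell_t$ and write $Z=Z^{R_0}+\sum_{j\geq0}(Z^{R_{j+1}}-Z^{R_j})$. Then $N_\gamma(Z^{R_0})\lesssim N_\gamma(Z)+t^{-n}$, and the $j$-th difference is bounded by $K\exp(-c4^j(1+\log t)^2)\lesssim4^{-nj}t^{-n}$. Apply the first case to each term and sum.
\end{proof}

We now introduce the error made in one doubling of time. For $1\leq t<2$, let $\Phi_t:=\phi_t$ and $\Psi_t:=\psi_t$. For $t\geq2$, let
\begin{align*}
\Phi_t:=\phi_t-\Gamma_{t/2}*\phi_{t/2},\qquad\Psi_t:=\psi_t-\Gamma_{t/2}*\psi_{t/2}+\tilde\Gamma_{t/2}*\phi_{t/2}.
\end{align*}
By \eqref{affine}, this means that
\begin{align}\label{defect}
(P_{t/2}-\bar P_{t/2})P_{t/2}(bh)=h\Phi_t+\nabla h\cdot\Psi_t\qquad\text{for affine }h\text{ and }t\geq2.
\end{align}
The fields $\Phi_t$ and $t^{-1/2}\Psi_t$ are $\Z^n$-stationary. They are $t$-local, as one sees by truncating the Gaussians at distance $R/2$. Put $\Theta_t:=|\Phi_t|+t^{-1/2}|\Psi_t|$.

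\begin{lemma}[Optimal decay of the semigroup]\label{L:decay}
There is $\delta\in(0,1)$ such that, for all $t\geq1$ and each fixed $\lambda<n$,
\begin{align*}
N_2(\omega_t)\lesssim t^{-\lambda/4},\qquad N_1(\omega_t)\lesssim t^{-n/4},\qquad N_1(\Theta_t)\lesssim t^{-n/4-\delta}.
\end{align*}
\end{lemma}

\begin{proof}
\textbf{Step 1:} Let $\lambda\in(0,n)$, and let $\alpha$ be given by Lemma \ref{L:start}. We show that
\begin{align}\label{gain}
N_\gamma(\Theta_t)\lesssim t^{-\alpha/2}N_\gamma(\omega_{t/8})+t^{-\lambda/(2\gamma)}\qquad\text{for }t\geq8.
\end{align}
By \eqref{defect}, each component of $(\Phi_t(x),t^{-1/2}\Psi_t(x))$ equals $(P_{t/2}-\bar P_{t/2})P_{t/4}F(x)$. Here $F=P_{t/4}(bh)$, with $h=1$ or $h(y)=t^{-1/2}(y_j-x_j)$, so that
\begin{align*}
|F(y)|\leq(1+t^{-1/2}|y-x|)\,\omega_{t/4}(y).
\end{align*}
By \eqref{exit}, the part of $F$ outside $B:=B_{\ell_t}(x)$ contributes $O(t^{-n})$. Lemma \ref{L:start} at time $t/2$, together with $\Theta_t\lesssim1$, gives
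\begin{align*}
\Theta_t(x)\lesssim t^{-\alpha}(1+\log t)\sup_B\omega_{t/4}+t^{-n}+\mathbf 1_{E^c}.
\end{align*}
Cover $B$ by $O((1+\log t)^n)$ balls of radius $\sqrt{t/4}$. By \eqref{smoothing} and \eqref{bracket}, the supremum has $N_\gamma$-norm at most $K(1+\log t)^nN_\gamma(\omega_{t/8})$. Finally, $\P(E^c)^{1/p}\lesssim\exp(-ct^{\lambda/2}/p)\lesssim(p\,t^{-\lambda/2})^{1/\gamma}$. This proves \eqref{gain}.

\step{Step 2} We show that, for $s\geq1$,
\begin{align}\label{recursion}
N_\gamma(\omega_s)\lesssim\sum_{t\in D_s}\Big(\frac ts\Big)^{n/4}(1+\log t)^n\big(N_\gamma(\Theta_t)+t^{-n}\big)+\sum_{j\geq1}N_\gamma(\Theta_{2^js}).
\end{align}
For affine $h$, telescoping \eqref{defect} gives $P_s(bh)=\sum_{t\in D_s}\bar P_{s-t}(h\Phi_t+\nabla h\cdot\Psi_t)$. Lemma \ref{L:start} shows that $\av{\phi_t}\to0$, and $\av{\Phi_{2t}}=\av{\phi_{2t}}-\av{\phi_t}$. Since $\int\tilde\Gamma_t=0$, we obtain
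\begin{align}
\phi_s&=\av{\phi_s}+\sum_{t\in D_s}\Gamma_{s-t}*(\Phi_t-\av{\Phi_t}),\qquad\av{\phi_s}=-\sum_{j\geq1}\av{\Phi_{2^js}},\label{phi}\\
\psi_s&=\sum_{t\in D_s}\big(\Gamma_{s-t}*\Psi_t-\tilde\Gamma_{s-t}*(\Phi_t-\av{\Phi_t})\big).\notag
\end{align}
Moreover, $\av{\Psi_t}=0$ by \eqref{meanzero}.

The terms with $t=s$, and the mean $\av{\phi_s}$, are bounded directly by the right side of \eqref{recursion}. For $t\leq s/2$, each term in $\phi_s$ or $s^{-1/2}\psi_s$ has the form $k*(Z-\av Z)$. Here $Z$ is $\Phi_t$ or $t^{-1/2}\Psi_t$, and the kernel satisfies $\|k\|_{L^2}\lesssim s^{-n/4}$ and $\|k\|_{L^\infty}\lesssim s^{-n/2}$. Lemma \ref{L:clt} bounds $k*(Z-\E Z)$ as required. The function $\E Z-\av Z$ is bounded, periodic and has mean zero. Expanding it in a Fourier series gives
\begin{align}\label{permean}
|k*(\E Z-\av Z)|\lesssim e^{-cs}.
\end{align}
This proves \eqref{recursion}.

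\step{Step 3} Suppose that $N_2(\omega_t)\lesssim t^{-\kappa}$ for some $\kappa\geq0$; this holds for $\kappa=0$. Then \eqref{gain} gives $N_2(\Theta_t)\lesssim t^{-\kappa'}$ with $\kappa':=\min\{\kappa+\alpha/2,\lambda/4\}\in(0,n/4)$. By \eqref{recursion}, $N_2(\omega_t)\lesssim t^{-\kappa'}(1+\log t)^n$. After finitely many rounds we reach every exponent below $\lambda/4$. As $\lambda<n$ is arbitrary, the first claim follows.

Now use \eqref{gain} with $\gamma=1$ and $\lambda=3n/4$. The first claim gives $N_1(\omega_{t/8})\lesssim t^{-n/4+\alpha/4}$, so
\begin{align*}
N_1(\Theta_t)\lesssim t^{-n/4-\alpha/4}+t^{-3n/8}.
\end{align*}
This is the third claim. Inserting it in \eqref{recursion} gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:random}]
We may assume $p\geq2$. Let $T=\eps^{-2}$. We bound the three terms in \eqref{error}, using that
\begin{align}\label{max}
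\big\|\max_{j\leq J}|Z_j|\big\|_p\leq e\max_{j\leq J}\|Z_j\|_q\qquad\text{for }q=p+\log J.
\end{align}

\step{Step 0} For $2\leq s\leq T$, cover $\Omega_\eps$ by $J\lesssim(T/s)^{n/2}$ balls of radius $\sqrt s$. By \eqref{bracket}, \eqref{max} and Lemma \ref{L:decay},
\begin{align}\label{supS}
\Big\|\sup_{\Omega_\eps}S_s\Big\|_p\lesssim\Big(p+\log\frac Ts\Big)\sum_{t\in D_s}t^{1-n/4}.
\end{align}

\step{Step 1} Let $n\leq3$. The sum in \eqref{supS} is $O(s^{1-n/4})$, and $|W_T|\lesssim1+\int_2^Ts^{-1}S_s\,ds$. Hence all three terms in \eqref{error} have $L^p(\P)$-norm $O(pT^{1-n/4})$. This is the claim, since $\eps^2T^{1-n/4}=\eps^{n/2}$.

\step{Step 2} Let $n=4$. By \eqref{supS}, the last two terms in \eqref{error} have norm $O(p\log T)$. For the first, write
\begin{align*}
W_T=\int_0^1\phi_s\,ds+\int_{T/2}^T\sum_{s\in D_\sigma}s\phi_s\,\frac{d\sigma}\sigma.
\end{align*}
For fixed $\sigma$, formula \eqref{phi} gives
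\begin{align*}
\sum_{s\in D_\sigma}s\phi_s=\sum_{t\in D_\sigma}k_t*(\Phi_t-\E\Phi_t)+Z_\sigma,\qquad k_t:=\sum_{s\in D_\sigma,\ s\geq2t}s\,\Gamma_{s-t}.
\end{align*}
Here $Z_\sigma$ collects the terms $s\av{\phi_s}$, the terms $t(\Phi_t-\av{\Phi_t})$, and the terms $s\,\Gamma_{s-t}*(\E\Phi_t-\av{\Phi_t})$ with $s\geq2t$. By Lemma \ref{L:decay} and \eqref{permean}, $N_1(Z_\sigma)\lesssim1$. Since $n=4$,
\begin{align*}
\|k_t\|_{L^\infty}\lesssim t^{-1},\qquad\|k_t\|_{L^2}^2\lesssim\sum_{s,s'\in D_\sigma}\frac{ss'}{(s+s')^2}\lesssim\log T.
\end{align*}
Lemmas \ref{L:clt} and \ref{L:decay} now give, for $q\geq2$,
\begin{align*}
\|k_t*(\Phi_t-\E\Phi_t)(x)\|_q\lesssim t^{-\delta}(1+\log t)^4\big(\sqrt{q\log T}+q\big).
\end{align*}
Summing over $t$ yields $\|W_T(x)\|_q\lesssim q+\log T$. The function $W_T-P_1W_T=\int_0^1(\phi_s-\phi_{T+s})\,ds$ is bounded, so $\sup_{B_1(x)}|W_T|\lesssim1+[W_T]_1(x)$ by Lemma \ref{L:kernel} and \eqref{bracket}. Covering $\Omega_\eps$ by $O(T^2)$ unit balls and using \eqref{max}, we get $\|\sup_{\Omega_\eps}|W_T|\|_p\lesssim p+\log T$.

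\step{Step 3} Let $n\geq5$, and fix $1<\kappa<\kappa'<n/4$. We claim that, for $q\geq2$ and $s\geq1$,
\begin{align}\label{endpoint}
\|\omega_s(x)\|_q\lesssim\min\big\{1,(q^{2/n}/s)^\kappa\big\}.
\end{align}
Since $\omega_s\lesssim1$, we may assume that $t:=s/(2q^{2/n})\geq1$. By \eqref{smoothing},
\begin{align*}
\omega_s(x)^2\lesssim\int k\,\omega_t^2,\qquad k(y):=s^{-n/2}e^{-\eta|y-x|/\sqrt s}.
\end{align*}
The field $\omega_t^2$ is $t$-local, and $N_1(\omega_t^2)\lesssim t^{-2\kappa'}$ by Lemma \ref{L:decay}. The choice of $t$ gives $q\,\ell_t^ns^{-n/2}\leq(1+\log t)^n$. The second bound of Lemma \ref{L:clt} therefore yields
\begin{align*}
\Big\|\int k\,\omega_t^2\Big\|_q\lesssim t^{-2\kappa'}(1+\log t)^n\lesssim t^{-2\kappa},
\end{align*}
which proves \eqref{endpoint}.

Since $\kappa>1$, it follows from \eqref{endpoint}, \eqref{bracket} and \eqref{smoothing} that
\begin{align*}
\Big\|\sup_{B_1(x)}S_s\Big\|_q\lesssim q^{2/n},\qquad\Big\|\sup_{B_1(x)}|W_T|\Big\|_q\lesssim1+\int_2^T\big\|[\omega_{s/2}]_s(x)\big\|_q\,ds\lesssim q^{2/n}.
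\end{align*}
Cover $\Omega_\eps$ by $O(T^{n/2})$ unit balls and apply \eqref{max}. All three terms in \eqref{error} have norm $O((p+\log T)^{2/n})$, as required.

\step{Step 4} Let $a$ be merely measurable. Its mollifications $a_i$ are regular and satisfy (A1), and (A2) with $\rho+1$ in place of $\rho$. The estimates above are thus uniform in $i$. We conclude as in Step 2 of the proof of Theorem \ref{T:periodic}, using Lemma \ref{L:wp} for each realization and Fatou's lemma.
\end{proof}

\section{Collection of counterexamples}\label{S:examples}

\subsection{Checkerboards attaining the rates}

Let $\P_\theta$ be the law of the checkerboard in which each sign equals $1$ with probability $\theta\in[0,1]$. These laws satisfy (A1), and (A2) with $\rho=n$.

\begin{proof}[Proof of Theorem \ref{T:lower}]
\textbf{Case $n\leq3$.} Take $f=-C(D)Q$ and $g=Q$, and fix $x_0\in\Omega$. Let $u_\theta$ be the homogenized solution under $\P_\theta$, and put $m(\theta):=u_\theta(x_0)$. By Schauder estimates, $\|u_\theta\|_{C^4(\bar\Omega)}\lesssim1$ uniformly in $\theta$.

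The solution $u^\eps$ depends on only $J\lesssim\eps^{-n}$ signs, so $\E_\theta u^\eps(x_0)$ is a polynomial in $\theta$. By Theorem \ref{T:random}, these polynomials converge uniformly to $m$, which is therefore continuous. The maximum principle gives $m(0)<Q(x_0)<m(1)$. Choose $0<\theta_1<\theta_2<1$ and $c_0>0$ with $m(\theta_2)-c_0\theta_2>m(\theta_1)-c_0\theta_1$. Let $\theta$ minimize $m(\theta)-c_0\theta$ on $[\theta_1,\theta_2]$. Then $\theta<\theta_2$, and
\begin{align*}
m(\theta+\delta)-m(\theta)\geq c_0\delta\qquad\text{for all small }\delta>0.
\end{align*}
By Theorem \ref{T:random}, there is $K_0$ such that $\P_{\theta'}(|u^\eps(x_0)-m(\theta')|\leq K_0\eps^{n/2})\geq\frac12$ for all $\theta'$. Take $\delta:=2K_0\eps^{n/2}/c_0$. For small $\eps$, the event $E:=\{u^\eps(x_0)-m(\theta)\geq K_0\eps^{n/2}\}$ then satisfies $\P_{\theta+\delta}(E)\geq\frac12$. The Cauchy--Schwarz inequality for the density of the $J$ signs gives
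\begin{align*}
\frac14\leq\P_{\theta+\delta}(E)^2\leq\P_\theta(E)\Big(1+\frac{\delta^2}{\theta(1-\theta)}\Big)^J.
\end{align*}
Since $J\delta^2$ is bounded, $\P_\theta(E)$ is bounded below.

\medskip\noindent\textbf{Case $n=4$.} Take $\theta=\frac12$, $f=3$ and $g=0$. The equation becomes $-\Delta u^\eps=2-a(\frac\cdot\eps)$. Thus $\E u^\eps$ does not depend on $\eps$, and it equals $u$ by Theorem \ref{T:random}. The function $v(y):=\eps^{-2}(u-u^\eps)(\eps y)$ solves $-\Delta v=a$ in $\Omega_\eps$.

Let $R:=\eps^{-1/2}$. The set $\Omega_\eps$ contains at least $cR^4$ balls $B_R(z)$, $z\in\Z^4$, no two of which meet a common unit cube. Let $\Xi_z$ be $v(z)$ minus the mean of $v$ over $\partial B_R(z)$. Then $|\Xi_z|\leq2\|v\|_\infty$, and
\begin{align*}
\Xi_z=\frac1{4\pi^2}\int_{B_R}(|y|^{-2}-R^{-2})\,a(z+y)\,dy.
\end{align*}
So the $\Xi_z$ are i.i.d.\ sums of independent signs. For $4\leq|k|\leq R/4$, the sign at $z+k$ has a coefficient comparable to $|k|^{-2}$. Each dyadic shell in this range therefore contributes a symmetric sum whose variance is comparable to $1$. By the Paley--Zygmund inequality, this sum exceeds some $c_0>0$ with probability at least $c_0$.

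Select $m:=\lfloor c_1\log R\rfloor$ shells, with $c_1$ so small that they exist and $c_0^m\geq R^{-1}$. The rest of the sum is symmetric and independent of them, so $\P(\Xi_z\geq c_0m)\geq(2R)^{-1}$. With probability tending to one, this happens for at least one of the balls. Then $\|u^\eps-u\|_\infty\gtrsim\eps^2|\log\eps|$.

\medskip\noindent\textbf{Case $n\geq5$.} Take $\theta=\frac12$, $f=-\bar A:D^2Q$ and $g=Q$, so that $u=Q$. Choose $\sigma\in\{-1,1\}$ with $|\sigma-\bar a|\geq1$, and let $m:=\lfloor|\log_2\eps|^{1/n}\rfloor$. The set $\Omega_\eps$ contains at least $c(\eps m)^{-n}$ disjoint lattice cubes of side $m$. On each of them, independently, $a\equiv\sigma$ with probability $2^{-m^n}\geq\eps$. With probability tending to one, this happens on some cube $\square$. In $\eps\square$ we then have
\begin{align*}
-(C+\sigma M):D^2(u^\eps-u)=\sigma-\bar a.
\end{align*}
Comparison with a paraboloid on the inscribed ball gives $\|u^\eps-u\|_\infty\gtrsim\eps^2m^2$.
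\end{proof}

\begin{remark}
For $n\neq4$, the same proof applies to the convolution of the checkerboard with a fixed mollifier. For $n=2$, $C=\frac12I$ and $M=\frac14\mathrm{diag}(1,-1)$, this gives smooth, diagonal, trace-one coefficients whose optimal rate is $\eps$. So the random analogue of \cite[Conjecture 1.1]{GST} is false.
\end{remark}

\subsection{Type-$\eps$ maps with values in a convex set}

\begin{proof}[Proof of Theorem \ref{T:lines}]
\textbf{Step 1:} We construct one type-$\eps$ map with values in $\mathcal K$. Since $\mathcal K$ contains a triangle, there are $A_0\in\mathcal K$ and linearly independent $M_1,M_2$ with $A_0+s_1M_1+s_2M_2\in\mathcal K$ for all small $s_1,s_2$. The vector
\begin{align*}
V(\xi):=(M_2\xi\cdot\xi)M_1\xi-(M_1\xi\cdot\xi)M_2\xi
\end{align*}
does not vanish identically, since otherwise the quotient of the two quadratic forms would be constant on an open set. Fix $\xi$ with $V(\xi)\neq0$. For $k\neq0$, put
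\begin{align*}
\xi_k:=\xi-\frac{A_0k\cdot\xi}{A_0k\cdot k}\,k,\qquad J(k):=(M_2\xi\cdot\xi)(M_1k\cdot\xi_k)-(M_1\xi\cdot\xi)(M_2k\cdot\xi_k).
\end{align*}
As $V(\xi)\cdot\xi=0<A_0\xi\cdot\xi$, the vector $V(\xi)$ is not parallel to $A_0\xi$. So there is $k\perp A_0\xi$ with $J(k)=V(\xi)\cdot k\neq0$. By continuity and homogeneity, $J(k)\neq0$ for some $k\in\Z^n$.

For this $k$ and small $s>0$, let
\begin{align*}
A(y):=A_0+sB(k\cdot y),\qquad B(\tau):=\cos(2\pi\tau)M_1+\sin(2\pi\tau)M_2.
\end{align*}
Then $r$ and $v_\xi$ depend only on $\tau=k\cdot y$, and $r\,Ak\cdot k$ is constant. Hence $r=1+O(s)$ and $\bar A=A_0+O(s^2)$. The equation $-(Ak\cdot k)v_\xi''=(A-\bar A)\xi\cdot\xi$ gives
\begin{align*}
v_\xi'=\frac{s}{2\pi A_0k\cdot k}\big(\cos(2\pi\tau)M_2-\sin(2\pi\tau)M_1\big)\xi\cdot\xi+O(s^2).
\end{align*}
Using $\int_0^1v_\xi'=0$ and $A_0k\cdot\xi_k=0$, we obtain
\begin{align*}
\calC_A(\xi)=\int_0^1r\,(Ak\cdot\xi_k)\,v_\xi'\,d\tau=s\int_0^1r\,(Bk\cdot\xi_k)\,v_\xi'\,d\tau=\frac{s^2J(k)}{4\pi A_0k\cdot k}+O(s^3).
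\end{align*}
This is nonzero for small $s$. Call the resulting map $A_*$.

\step{Step 2} For $A\in C^{0,\alpha}(\T^n;\calS^n_+)$, the operator $\mathcal L_A(v,c):=-A:D^2v+c$ is an isomorphism from $\{v\in C^{2,\alpha}(\T^n):\int_Yv=0\}\times\R$ onto $C^{0,\alpha}(\T^n)$. It is affine in $A$, so its inverse is real-analytic in $A$. Now $v_\xi$ is the first component of $\mathcal L_A^{-1}(A\xi\cdot\xi)$, and $\calC_A(\xi)$ is the second component of $\mathcal L_A^{-1}(A\xi\cdot\nabla v_\xi)$. Thus $A\mapsto\calC_A(\xi)$ is real-analytic for each $\xi$, and openness follows.

For any $A\in C^{0,\alpha}(\T^n;\mathcal K)$, the segment from $A$ to $A_*$ stays in $C^{0,\alpha}(\T^n;\mathcal K)$. With $\xi$ as in Step 1, our analytic function is nonzero at $A_*$, so it has only finitely many zeros on this segment. This proves density.
\end{proof}

\section{Conclusion and open questions}\label{S:conc}

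For diffusion matrices with values on a line, the vanishing of the third-order tensor is one consequence of an exact symmetry that holds for all stationary coefficients. It leads to the rate $\eps^2$ for all measurable periodic coefficients, and to the optimal rate $\calE_n(\eps)$ under a finite range of dependence. We have not settled the following points.

\begin{question}
For $n=4$, we proved optimality only for $C=2I$ and $M=I$. Is the rate $\eps^2|\log\eps|$ attained for every pair $C,M$?
\end{question}

\begin{question}
Under the assumptions of Theorem \ref{T:random}, is $\|\E u^\eps-u\|_{L^\infty(\Omega)}=O(\eps^2)$ for $n\geq3$?
\end{question}

\begin{question}
For a general stationary $A$ with a finite range of dependence and $n\geq3$, does the rate $\calE_n(\eps)$ hold after subtracting the term of order $\eps$ produced by the third-order tensor?
\end{question}

\end{document}
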